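\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}_0}
\newcommand{\ve}{\varepsilon}
\newcommand{\dens}{\overline{D}^{\#}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Delsarte Packing Bound\\
on Locally Compact Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega_+$ be an open symmetric neighborhood of $0$ in a locally compact
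Abelian group, and let $\Lambda$ be a set with no nonzero difference in
$\Omega_+$. Berdysheva and R\'ev\'esz proved that the Delsarte constant of
$\Omega_+$ is at most the reciprocal of the asymptotic uniform upper density
of $\Lambda$.

We derive this theorem from one application of the Cauchy--Schwarz
inequality, to an arbitrary finite subset of $\Lambda$ and a tent function
built over it. The proof needs no structure theory, tilings, periodization,
F{\o}lner sets or Fourier transform. For compactly supported functions it also
gives a bound for finite packings with no loss in the constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a locally compact Abelian (LCA) group with a fixed Haar
measure $m_G$, and $\B$ is the family of its relatively compact Borel sets.
The notation $K\Subset A$ means that $K$ is compact and contained in $A$, and
$\chi_A$ is the indicator function of $A$. All functions are real-valued, and
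$(f*w)(x):=\int_G f(s)\,w(x-s)\,dm_G(s)$. A function $f$ is positive definite,
written $f\gg0$, if the matrix $\big(f(x_i-x_j)\big)_{i,j=1}^n$ is symmetric
and positive semidefinite for every choice of $x_1,\dots,x_n\in G$.

Write $f_\pm:=\max\{\pm f,0\}$. With open sets $\Omega_+,\Omega_-\subset G$
one associates the class
\[
\FF_1(\Omega_+,\Omega_-):=\big\{f\in C(G)\cap L^1(G):\
f\gg0,\ f(0)=1,\ \supp f_\pm\subset\Omega_\pm\big\}
\]
and its subclass $\FF_c(\Omega_+,\Omega_-)$ of compactly supported functions.
The suprema of $\int_G f$ over these classes are denoted by
$\CCC_1(\Omega_+,\Omega_-)$ and $\CCC_c(\Omega_+,\Omega_-)$. The choice
$\Omega_-=\Omega_+$ gives the Tur\'an problem. The choice $\Omega_-=G$ gives
the Delsarte problem, with the constants
\[
\DD(\Omega_+):=\CCC_c(\Omega_+,G)\ \le\ \DD_1(\Omega_+):=\CCC_1(\Omega_+,G).
\]
These two constants are in fact equal \cite[Theorem~2.1]{BR}. We do not need
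this, as we estimate the larger one directly.

The problem is named after Delsarte's bound for codes \cite{Del}. Gorbachev
\cite{Gor} and Cohn and Elkies \cite{CE} applied its Euclidean version to
sphere packing. Kolountzakis and R\'ev\'esz \cite{KR} bounded the Tur\'an
constant in terms of packing densities for compact groups, $\R^d$ and $\Z^d$,
and R\'ev\'esz \cite{R11} did so for all LCA groups. The density used there is
the asymptotic uniform upper density $\dens(\Lambda)$, recalled in
Definition~\ref{def:dens}. Our aim is a simple proof of the corresponding
result for the Delsarte constant, which is Theorem~1.1 of \cite{BR}.

\begin{theorem}[Berdysheva--R\'ev\'esz]\label{thm:main}
Let $\Omega_+$ be an open symmetric neighborhood of $0$ in an LCA group $G$,
and let $\Lambda\subset G$ satisfy the strict packing type condition
\begin{equation}\label{eq:pack}
\Omega_+\cap(\Lambda-\Lambda)=\{0\}.
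\end{equation}
Then, with the convention $1/0=\infty$,
\[
\DD(\Omega_+)\le\DD_1(\Omega_+)\le\frac{1}{\dens(\Lambda)}.
\]
\end{theorem}

Since $\FF_1(\Omega_+,\Omega_-)\subset\FF_1(\Omega_+,G)$, the theorem contains
the following statement.

\begin{corollary}
Under the same assumptions, every open set $\Omega_-\subset G$ satisfies
$\CCC_c(\Omega_+,\Omega_-)\le\CCC_1(\Omega_+,\Omega_-)\le1/\dens(\Lambda)$.
\end{corollary}

The proof in \cite{BR} first shows that $\Lambda$ is discrete, and it treats
compact groups separately. In the noncompact case it passes to a compactly
generated subgroup, where structure theory supplies a lattice and a sequence
of large tiles. It determines the Delsarte constant of the difference set of
a tile by periodization. It then uses a lemma from \cite{R11} to find a
translate of the tile containing many points of $\Lambda$, and finally lets
the tile grow. We know of no other published proof in this generality. Later
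related work concerns duality \cite{KLM,BFGRR} and packing bounds in
homogeneous spaces obtained by ergodic methods \cite{Wac}.

The argument closest to ours is the short proof of the Cohn--Elkies bound in
$\R^d$ by Cohn and Zhao \cite[Theorem~3.3]{CZ}, itself modeled on the
inequality on the mean of Kabatiansky and Levenshtein \cite{KL}. From it we
take the idea of testing positive definiteness on a counting measure together
with an absolutely continuous one. Cohn and Zhao use Lebesgue measure on a
large ball. They need two facts: the boundary layer of the ball is negligible,
and the ball captures the density of the packing. To carry this over to $G$
one would need F{\o}lner sets, and a theorem relating $\dens(\Lambda)$ to the
number of points in their translates; see \cite{PRS} for such results.

We need neither fact. The ball is replaced by a slowly varying weight built
over the points themselves. This weight is the familiar Lipschitz cutoff from
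analysis on graphs and groups. Our observation is that convolution with $f$
multiplies it by $\int_G f$, up to an error which is small at \emph{every}
point, however the points are placed. So there is no boundary term to control,
and no good part of $\Lambda$ has to be found. The resulting inequality holds
for all finite subsets of $\Lambda$, which is exactly what the definition of
the density asks for.

Section~\ref{sec:CS} records the standard form of the Cauchy--Schwarz
inequality that we use, and Section~\ref{sec:dens} recalls the definition of
the density. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}, and
then add a refinement for finite packings.

\section{Positive definiteness and the Cauchy--Schwarz inequality}
\label{sec:CS}

Let $f\gg0$ be continuous. Then $f$ is bounded and uniformly continuous
\cite[1.4.1]{Rud}. For finite real Borel measures $\mu,\nu$ concentrated on a
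compact set $K\subset G$, put
\[
\langle\mu,\nu\rangle:=\int_K\int_K f(x-y)\,d\nu(y)\,d\mu(x).
\]
The next fact is classical, and we include its proof for completeness.

\begin{lemma}\label{lem:CS}
We have $\langle\mu,\mu\rangle\ge0$, $\langle\nu,\nu\rangle\ge0$ and
$\langle\mu,\nu\rangle^2\le\langle\mu,\mu\rangle\,\langle\nu,\nu\rangle$.
\end{lemma}

\begin{proof}
Given $\eta>0$, take an open set $U\ni0$ such that $|f(z)-f(z')|\le\eta$
whenever $z-z'\in U-U$. Partition $K$ into finitely many Borel sets
$E_i\subset x_i+U$. The Riemann sum $\sum_{i,j}f(x_i-x_j)\mu(E_i)\nu(E_j)$ is a
symmetric positive semidefinite form in $\mu$ and $\nu$, so it satisfies the
three inequalities. It differs from $\langle\mu,\nu\rangle$ by at most
$\eta\,|\mu|(K)\,|\nu|(K)$. Let $\eta\to0$.
\end{proof}

\section{The upper density of the translation set}\label{sec:dens}

The following notion is due to R\'ev\'esz \cite{R09,R11}. An equivalent
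construction was given by Gr\"ochenig, Kutyniok and Seip \cite{GKS}.

\begin{definition}\label{def:dens}
The asymptotic uniform upper density of $\Lambda\subset G$ is
\begin{equation}\label{eq:dens}
\dens(\Lambda):=\inf_{C\Subset G}\ \sup_{V\in\B}\
\frac{\#(\Lambda\cap V)}{m_G(C+V)},
\end{equation}
where $C$ and $V$ are nonempty.
\end{definition}

If $C+V$ is not measurable, the denominator may be read as either inner or
outer measure, since we only bound it from below by measures of compact
subsets. We use nothing about the density beyond formula \eqref{eq:dens}.

\section{The packing type condition and the bound for the Delsarte constant}
\label{sec:proof}

Let $S$ be a compact symmetric neighborhood of $0$, and write
$S_j:=S+\dots+S$ ($j$ summands). These sets are compact and increase with $j$.
For a finite set $F\subset G$ and an integer $k\ge1$, define the
\emph{tent function}
\begin{equation}\label{eq:tent}
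w:=\frac1k\sum_{j=1}^k\chi_{F+S_j}.
\end{equation}
Clearly $0\le w\le\chi_{F+S_k}$, and $w=1$ on $F+S$, in particular on $F$.

\begin{lemma}\label{lem:tent}
If $f\in L^1(G)$ and $a:=\int_G f$, then for every $x\in G$
\[
|(f*w)(x)-a\,w(x)|\le\frac{\|f\|_1}{k}+\int_{G\setminus S}|f|.
\]
\end{lemma}

\begin{proof}
For $s\in S$ we have $\chi_{F+S_j}(x-s)\le\chi_{F+S_{j+1}}(x)$. Summing over
$j$ gives $w(x-s)\le w(x)+1/k$, and since $S=-S$, also $w(x)\le w(x-s)+1/k$.
Thus $|w(x-s)-w(x)|$ is at most $1/k$ for $s\in S$, and it is at most $1$ for
all $s$. Insert these bounds into
\[
(f*w)(x)-a\,w(x)=\int_G f(s)\,\big(w(x-s)-w(x)\big)\,dm_G(s).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $f\in\FF_1(\Omega_+,G)$ and $a:=\int_G f$. We may assume that $a>0$, and
we have to show that $\dens(\Lambda)\le1/a$. Fix $0<\ve<a$. As $f$ is
integrable, we can choose $S$ and $k$ so that
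\[
\frac{\|f\|_1}{k}+\int_{G\setminus S}|f|\le\ve .
\]
Put $C:=S_k$. This compact neighborhood of $0$ depends only on $f$ and $\ve$.

Let $F$ be any nonempty finite subset of $\Lambda$, let $w$ be its tent
function \eqref{eq:tent}, and consider the measures
\[
\mu:=\sum_{\lambda\in F}\delta_\lambda,\qquad d\nu:=w\,dm_G .
\]
We have $f(0)=1$, and by \eqref{eq:pack} we have $f(\lambda-\lambda')\le0$ for
distinct $\lambda,\lambda'\in F$. By Lemma~\ref{lem:tent}, $f*w\ge a-\ve$ on
$F$ and $f*w\le a+\ve$ on all of $G$. Hence
\begin{align}
\langle\mu,\mu\rangle&=\sum_{\lambda,\lambda'\in F}f(\lambda-\lambda')
   \le\#F,\label{eq:mumu}\\
\langle\mu,\nu\rangle&=\sum_{\lambda\in F}(f*w)(\lambda)
   \ge(a-\ve)\,\#F,\label{eq:munu}\\
\langle\nu,\nu\rangle&=\int_G w\cdot(f*w)
   \le(a+\ve)\,m_G(C+F).\label{eq:nunu}
\end{align}
Lemma~\ref{lem:CS} now gives
$(a-\ve)^2(\#F)^2\le\#F\cdot(a+\ve)\,m_G(C+F)$, that is,
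\begin{equation}\label{eq:finite}
\#F\le\frac{a+\ve}{(a-\ve)^2}\,m_G(C+F).
\end{equation}

Let $V\in\B$ be nonempty. Every finite $F\subset\Lambda\cap V$ satisfies
\eqref{eq:finite} and $C+F\subset C+V$. Taking the supremum over these $F$, we
obtain
\[
\frac{\#(\Lambda\cap V)}{m_G(C+V)}\le\frac{a+\ve}{(a-\ve)^2}.
\]
The set $C$ is the same for all $V$, so \eqref{eq:dens} yields
$\dens(\Lambda)\le(a+\ve)/(a-\ve)^2$. Letting $\ve\to0$ completes the proof.
\end{proof}

For a compactly supported $f$, one explicit set $C$ gives \eqref{eq:finite}
with $\ve=0$. This refinement is not needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:exact}
Let $f\gg0$ be continuous with compact support $S$, and suppose that $f(0)=1$
and $a:=\int_G f>0$. Put $k:=\lceil\|f\|_1/a\rceil$. If $F\subset G$ is finite
and $f(x-y)\le0$ for all distinct $x,y\in F$, then
\[
a\cdot\#F\le m_G(F+S_{k+1}).
\]
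\end{proposition}

\begin{proof}
The set $S$ is a compact symmetric neighborhood of $0$. Assume that
$F\ne\emptyset$, define $w,\mu,\nu$ as above, and put $u:=f*w$. Estimate
\eqref{eq:mumu} still holds. Since $w=1$ on $F+S$, we have $u=a$ on $F$, and
so $\langle\mu,\nu\rangle=a\,\#F$.

Lemma~\ref{lem:tent} gives $u\ge aw-a\ge-a$. Therefore $(1-w)(u+a)\ge0$, or
equivalently
\[
wu\le a+(u-aw).
\]
Both $u$ and $w$ vanish outside $F+S_{k+1}$, and $\int_G u=a\int_G w$.
Integrating over $F+S_{k+1}$, we find that
$\langle\nu,\nu\rangle\le a\,m_G(F+S_{k+1})$. By Lemma~\ref{lem:CS},
$a^2(\#F)^2\le\#F\cdot a\,m_G(F+S_{k+1})$, as required.
\end{proof}

\begin{remark}
The factor $a$ in Proposition~\ref{prop:exact} cannot be increased in general.
Take $G=\R$, $f(x)=(1-|x|)_+$ and $F=\{1,\dots,n\}$. Then $a=k=1$, and the
inequality reads $n\le n+3$.
\end{remark}

\end{document}
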